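\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\EHP}{{\sf EHP}}

\title{Exact Forms of Harrington's Principle in Higher Order Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E35, 03E55, 03D60, 03F35}
\keywords{Harrington's Principle, admissibility spectrum, reflecting ordinal, indescribable cardinal, class forcing, reshaping, almost disjoint forcing, $Z_2$, $Z_3$, $Z_4$.}

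\begin{document}

\begin{abstract}
Harrington's Principle asserts that, for some real $x$, all $x$-admissible ordinals are cardinals of $L$. We determine which classes can be \emph{exactly} the class of $x$-admissible ordinals in a model of second order arithmetic $Z_2$. We solve the same problem simultaneously for the recursively Mahlo and the $\Pi_n$-reflecting ordinals. It follows that the analogy between large cardinals and recursively large ordinals can be made an identity. For every countable transitive model $M$ of $ZFC$ there is a real $x$ such that, below the height of $M$, the ordinals which are admissible, recursively Mahlo, or $\Pi_{n+2}$-reflecting relative to $x$ are precisely the uncountable regular, the Mahlo, and the $\Pi^1_n$-indescribable cardinals of $M$. We compute the consistency strength over $Z_2$ of the statement that a single real does this for all of $L$, and we show that $Z_4$ refutes that statement. We also obtain a $\Pi^1_3$ theorem about admissible ordinals which is provable in $Z_3$ but not in $Z_2$.
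\end{abstract}

\maketitle

\section{Introduction}

Admissible ordinals have long been viewed as effective counterparts of regular cardinals. Richter and Aczel \cite{RA} extended the analogy: recursively Mahlo ordinals correspond to Mahlo cardinals, and $\Pi_{n+2}$-reflecting ordinals correspond to $\Pi^1_n$-indescribable cardinals. All the effective notions relativize to a real $x$, and one may ask how freely they can be arranged by the choice of $x$. For admissibility this is the \emph{admissibility spectrum problem}. Its countable case is classical. (Throughout, admissible ordinals are greater than $\omega$.)

\begin{theorem}\label{jensen}
{\bf (Sacks \cite{Sacks}, Jensen \cite{Jensen})} A countable set $X$ of countable ordinals is an initial segment of the $x$-admissible ordinals for some real $x$ if and only if every $\alpha\in X$ is $X$-admissible.
\end{theorem}

Once all ordinals are to be controlled, large cardinals enter. \emph{Harrington's Principle} {\sf HP} says that for some real $x$, each $x$-admissible ordinal is a cardinal of $L$. It is the link between analytic determinacy and $0^\sharp$ in \cite{Harrington}.

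\begin{definition}
As in \cite{CS}, $ZFC^-$ is set theory with Collection but without Power Set. $Z_2$ adds to it that all sets are countable. $Z_3$ and $Z_4$ add that $\mathcal P(\omega)$, respectively $\mathcal P(\mathcal P(\omega))$, exists and has the largest cardinality.
\end{definition}

\begin{theorem}\label{cs}
{\bf (Cheng--Schindler \cite{CS})} Over $Z_2$, {\sf HP} has the consistency strength of $ZFC$, and over $Z_3$ that of a remarkable cardinal. Over $Z_4$, Silver's argument derives $0^\sharp$ from {\sf HP}.
\end{theorem}

The constructions of \cite{CS} destroy admissibility outside a given class, and so they bound the spectrum of $x$ from above. In this paper we describe all possible spectra over $Z_2$. The simplest case of our main result, Theorem \ref{main}, reads as follows.

\begin{theorem}\label{spectrum}
Let $\theta$ be a countable ordinal and $X\subseteq\theta$. The following are equivalent.
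\begin{enumerate}[(1)]
\item There is a real $x$ such that $L_\theta[x]\models Z_2$ and $X$ is the set of $x$-admissible ordinals below $\theta$.
\item $L_\theta[X]\models ZFC^-$, every $\alpha\in X$ is $X$-admissible, and $X$ meets every club which is definable over $L_\theta[X]$.
\end{enumerate}
\end{theorem}

Theorem \ref{main} gives such a criterion for the whole reflection hierarchy at once. We apply it to the following strengthenings of {\sf HP}.

\begin{definition}\label{ehp}
For a real $x$, let $R^x_1$ be the class of $x$-admissible ordinals and $R^x_2$ the class of recursively $x$-Mahlo ordinals. For $n\geq3$ let $R^x_n$ be the class of $\alpha$ such that $L_\alpha[x]$ is $\Pi_n$-reflecting. Let $C_1$, $C_2$, and $C_{n+2}$ $(n\geq1)$ be the classes of uncountable regular, of Mahlo, and of $\Pi^1_n$-indescribable cardinals.

For $1\leq N\leq\omega$, the \emph{Exact Harrington Principle} $\EHP_N$ states that there is a real $x$ such that for all countable $\alpha$ and all finite $n$ with $1\leq n\leq N$,
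\[\alpha\in R^x_n\iff L\models\alpha\in C_n .\]
\end{definition}

We show that every countable transitive $M\models ZFC$ admits a real $x$ with $R^x_n\cap M=C_n^M$ for all $n$. We show that $Z_2+\EHP_N$ is equiconsistent with $ZFC$ plus the stationarity of $\bigcap_{n\leq N}C_n$, whereas $Z_4$ refutes $\EHP_1$. Finally, $Z_3$ proves that no real has as its admissibles exactly the $\alpha$ with $L_\alpha\models ZFC^-$, and $Z_2$ does not prove this.

The closest earlier work concerns admissibility alone. Lubarsky \cite{Lubarsky} studied when a sequence of length $\omega_1$ is the spectrum of a subset of $\omega_1$, and related this to shooting clubs through stationary sets. David \cite{David} and S.\ Friedman \cite{Intro,Strong} controlled the spectra of reals over $ZFC$. In particular, Friedman's strong coding yields a real whose admissibles are the recursively inaccessible ordinals. Our plan of first adding a predicate and then coding it by a real comes from this line of work. The coding is that of Jensen and Solovay \cite{JS}, and our reshaping argument varies those of \cite{SS} and \cite{CS}. The main new step is Claim \ref{reflect}, which lets us lower the degree of reflection at every ordinal by a prescribed amount while keeping all the reflection required higher up. Its aim is similar to the ``soft killing'' of large cardinals in \cite{Carmody}. We do not solve the spectrum problem over $Z_3$ or over $ZFC$.

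\section{Definitions and preliminaries}

For admissible sets see \cite{Barwise}, and for class forcing see \cite{Book}. We write $L_\alpha[A]$ for the structure with the predicate $A$, and $\prec_m$ for $\Sigma_m$-elementarity, where $m\geq1$.

A \emph{node} is an ordinal which is $0$ or an $\varepsilon$-number, and $\xi'$ is the least node above $\xi$. A \emph{limit node} is a nonzero limit of nodes. Nodes serve only as convenient closure points. If $\gamma>0$ is a node, then $L_\gamma[A]$ is a definable image of $\gamma$. It contains the satisfaction relation of each structure in it, and it contains $L_\xi[u]$ for each of its reals $u$ and each $\xi<\gamma$. Suppose that a relation can be checked in any sufficiently large $L_\gamma[A]$ with $\gamma$ a node. Then it is $\Delta_1$ over $L_\beta[A]$ for all limit nodes $\beta$, by formulae which do not depend on $\beta$. We call such a relation \emph{uniformly} $\Delta_1$.

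A \emph{hierarchy} is a sequence of structures $\N_\alpha=(L_\alpha[A];\in,A,B)$, $\alpha\leq\theta$, such that $B\cap L_\xi[A]\in L_{\xi'}[A]$ for all $\xi<\theta$. For a limit node $\theta$, we have $\N_\theta\models ZFC^-$ if and only if for every $m$ there are unboundedly many $\delta<\theta$ with $\N_\delta\prec_m\N_\theta$.

We say that $\N_\alpha$ is \emph{$\Pi_k$-reflecting on $S$} if each $\Pi_k$ sentence with parameters which holds in $\N_\alpha$ also holds in some $\N_\delta$ which contains the parameters and has $\delta\in S\cap\alpha$. Put
\[k(1)=k(2)=2,\qquad k(n)=n\ \text{ for }n\geq3,\]
and let $R^x_0$ be the class of limit nodes. The following facts go back to \cite{RA}.

\begin{fact}\label{ra}
\begin{enumerate}[(1)]
\item Every admissible ordinal is a limit node. For a limit node $\alpha$, $\N_\alpha$ is admissible if and only if it is $\Pi_2$-reflecting on the limit nodes.
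\item For $n\geq1$, $R^x_n$ consists of the limit nodes $\alpha$ such that $L_\alpha[x]$ is $\Pi_{k(n)}$-reflecting on $R^x_{n-1}$.
\end{enumerate}
\end{fact}

For $n\geq3$, the reason for (2) is that membership in $R^x_{n-1}$ is expressed by a $\Pi_n$ sentence.

\begin{definition}
Let $1\leq N\leq\omega$. The \emph{$N$-spectrum} of a real $x$ is the function which sends $\alpha$ to the supremum of the finite $n\leq N$ with $\alpha\in R^x_n$, and to $0$ if there is no such $n$.
\end{definition}

\begin{definition}\label{coherent}
Let $r\colon\theta\to N+1$. For finite $n$ put
\[S_n=\{\delta<\theta\mid \delta\text{ is a limit node and }r(\delta)\geq n\}.\]
For a hierarchy and a limit node $\alpha$, let $\rk(\N_\alpha)$ be the supremum of the finite $n$, $1\leq n\leq N$, such that $\N_\alpha$ is $\Pi_{k(n)}$-reflecting on $S_{n-1}$. The supremum of the empty set is $0$. We call $r$ \emph{coherent} if it vanishes off the limit nodes and $\rk(L_\alpha[r])\geq r(\alpha)$ for every limit node $\alpha<\theta$.
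\end{definition}

The $S_n$ decrease and $k$ is nondecreasing. Hence, for finite $n$ with $1\leq n\leq N$, we have $\rk(\N_\alpha)\geq n$ exactly when $\N_\alpha$ is $\Pi_{k(n)}$-reflecting on $S_{n-1}$. For $N=1$, coherence says that each $\alpha\in X=r^{-1}\{1\}$ is $X$-admissible.

\begin{lemma}\label{down}
Suppose that for every $x$-admissible $\alpha\leq\theta$, the map $\gamma\mapsto\N_\gamma$ on the nodes below $\alpha$ takes values in $L_\alpha[x]$ and is $\Sigma_1$ over $L_\alpha[x]$, by a formula independent of $\alpha$.
\begin{enumerate}[(1)]
\item If $n\geq1$ and $\alpha\in R^x_n$, then $\N_\alpha$ is $\Pi_{k(n)}$-reflecting on $R^x_{n-1}$.
\item If $\delta<\alpha$ are $x$-admissible and $L_\delta[x]\prec_mL_\alpha[x]$, then $\N_\delta\prec_m\N_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Relativizing quantifiers turns a $\Sigma_m$ or $\Pi_m$ statement about $\N_\alpha$ into a statement of the same complexity about $L_\alpha[x]$. The translation is the same for all $x$-admissible $\alpha$. This gives (2), and it gives (1) for $n\geq2$. It also shows that $\N_\alpha$ is admissible, which is (1) for $n=1$.
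\end{proof}

We shall force three times, and one lemma will serve each time. A \emph{uniform forcing} over a hierarchy consists of a partial order $\F$, a class of terms, and a relation ``$p$ verifies $\psi$'' between conditions and $\Delta_0$ sentences with terms as constants. We require the following.
\begin{enumerate}[(a)]
\item The order and the class of terms are uniformly $\Delta_1$, and verification is uniformly $\Sigma_1$, possibly in a fixed parameter. Verification persists when $p$ is extended.
\item Let $\beta$ be a limit node with the parameter in $\N_\beta$, and write $\F_\beta=\F\cap\N_\beta$. Call a filter $G\subseteq\F_\beta$ \emph{generic at $\beta$} if it meets all dense sets definable over $\N_\beta$. Such a $G$ determines a structure $\N_\beta\langle G\rangle$, whose elements are the values of the terms in $\N_\beta$. A $\Delta_0$ sentence holds there if and only if, in $\N_\beta$, some $p\in G$ verifies it.
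\item If $\delta<\beta$ and $G\cap\F_\delta$ is generic at $\delta$, then $\N_\delta\langle G\cap\F_\delta\rangle$ is the $\delta$th level of $\N_\beta\langle G\rangle$, and its terms have the same values in both.
\end{enumerate}

Define forcing over $\N_\beta$ as follows. For $\Delta_0$ sentences, forcing is verification. A condition forces $\exists v\,\sigma(v)$ if it forces $\sigma(\tau)$ for some term $\tau$. It forces a $\Pi_m$ sentence if none of its extensions forces the dual $\Sigma_m$ sentence.

\begin{lemma}\label{uniform}
Let $G$ be generic at $\alpha$ for a uniform forcing.
\begin{enumerate}[(1)]
\item For a $\Sigma_m$ $($respectively $\Pi_m)$ sentence $\sigma$, the relation $p\Vdash\sigma$ is uniformly $\Sigma_m$ $($respectively $\Pi_m)$. Moreover, $\sigma$ holds in $\N_\alpha\langle G\rangle$ if and only if some $p\in G$ forces it.
\item If $G\cap\F_\delta$ is generic at $\delta$ and $\N_\delta\prec_m\N_\alpha$, then $\N_\delta\langle G\cap\F_\delta\rangle\prec_m\N_\alpha\langle G\rangle$.
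\item If $G\cap\F_\delta$ is generic at $\delta$ for all limit nodes $\delta<\alpha$, then $\rk(\N_\alpha\langle G\rangle)\geq\rk(\N_\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the usual induction on $m$. No Collection is needed, because the definition introduces only unbounded quantifiers.

For (2), a $\Sigma_m$ or $\Pi_m$ sentence true at $\delta$ is forced there by some $p\in G$. By (1), $p$ also forces it at $\alpha$.

For (3), let $\sigma$ be $\Pi_{k(n)}$ and forced by $p\in G$. If $\rk(\N_\alpha)\geq n$, the statement $p\Vdash\sigma$ reflects to some $\delta\in S_{n-1}$. Then $\sigma$ holds in $\N_\delta\langle G\cap\F_\delta\rangle$.
\end{proof}

\section{The spectra of reals over second order arithmetic}

\begin{theorem}\label{main}
Let $1\leq N\leq\omega$, let $\theta$ be a countable ordinal, and let $r\colon\theta\to N+1$. The following are equivalent.
\begin{enumerate}[(1)]
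\item There is a real $x$ such that $L_\theta[x]\models Z_2$ and the $N$-spectrum of $x$ agrees with $r$ below $\theta$.
\item $L_\theta[r]\models ZFC^-$, $r$ is coherent, and $r^{-1}\{N\}$ meets every club which is definable over $L_\theta[r]$.
\end{enumerate}
Under $(2)$, the real $x$ can be added by three successive definable class forcings over $L_\theta[r]$.
\end{theorem}

Theorem \ref{spectrum} is the case $N=1$. Note that (2) amounts to coherence together with the following statement.
\begin{equation}\label{stat}
\begin{gathered}
\text{For each $m$ there are unboundedly many $\delta<\theta$}\\
\text{with $r(\delta)=N$ and $L_\delta[r]\prec_mL_\theta[r]$.}
\end{gathered}
\end{equation}

\subsection{The conditions are necessary}\label{necessary}

Assume (1). For $x$-admissible $\alpha\leq\theta$, the function $r\res\alpha$ is $\Delta_1$ over $L_\alpha[x]$, uniformly in $\alpha$. So Lemma \ref{down} applies to the hierarchy $(L_\alpha[r])$. Its first part shows that $r$ is coherent.

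Now let $\delta<\theta$ and $L_\delta[x]\prec_1L_\theta[x]$. We check by induction on $n$ that $\delta\in R^x_n$. Clearly $\delta$ is a limit node. Suppose $\delta\in R^x_{n-1}$, and let $\sigma$ hold in $L_\delta[x]$. Then $L_\theta[x]$ satisfies the $\Sigma_1$ statement that $\sigma$ holds at some level in $R^x_{n-1}$. Hence there is such a level below $\delta$, and $\delta\in R^x_n$. So $r(\delta)=N$, and \eqref{stat} follows from Lemma \ref{down}(2).

For the rest of this section we assume (2).

\subsection{Making every ordinal countable}

Let $g=(g_\xi\mid 0<\xi<\theta)$ be $Col(\omega,<\theta)$-generic over $L_\theta[r]$, so that $g_\xi$ maps $\omega$ onto $\xi$. Regard $g$ as the set of triples $(\xi,i,g_\xi(i))$, and put
\[\K_\alpha=L_\alpha[r,g].\]
This forcing is uniform. Use the ramified terms for $L_\alpha[r,\dot g]$, and let $p$ verify $\psi$ if, for some node $\gamma$ above the levels of the terms of $\psi$, the restriction of $p$ to $\gamma$ forces $\psi$ in $Col(\omega,<\gamma)$. The restriction of $g$ to any limit node $\beta$ is generic at $\beta$. So Lemma \ref{uniform} yields
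\begin{equation}\label{krank}
\rk(\K_\alpha)\geq r(\alpha)\quad\text{for all limit nodes }\alpha<\theta,
\end{equation}
and \eqref{stat} holds with $\K_\delta,\K_\theta$ in place of $L_\delta[r],L_\theta[r]$. Also $g_\xi\in\K_{\xi+\omega}$. Hence, for each node $\gamma>0$, every element of $\K_\gamma$ is countable in $\K_\gamma$.

\subsection{Lowering the ranks}

We next add a predicate which turns \eqref{krank} into an equality at every limit node. For a function $p$ whose domain is an ordinal $|p|$, and for $\delta\leq|p|$, write $\M^p_\delta=(\K_\delta,p\res\delta)$.

\begin{definition}
$\PP$ consists of the ordinal valued functions $p$ with $|p|<\theta$ and $p(\xi)\leq\xi$ for all $\xi<|p|$ which satisfy the following.
\begin{enumerate}[(P1)]
\item $p\res\xi\in\K_{\xi'}$ for all $\xi\leq|p|$.
\item For each limit node $\delta\leq|p|$, some cofinal map from $\omega$ to $\delta$ is definable over $\M^p_\delta$ expanded by the satisfaction relation of $\K_\delta$.
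\item For each limit node $\delta\leq|p|$, $\rk(\M^p_\delta)=r(\delta)$.
\end{enumerate}
The order is end extension.
\end{definition}

We think of the nonzero values of $p$ as labels. To make the rank at some ordinal equal to $n$, we shall use a fresh label cofinally often there, but not cofinally often below any smaller ordinal of rank at least $n$.

\begin{definition}
Let $p\in\PP$ with $\eta=|p|>0$, and let $n\leq N$. Then $\PP(p,n)$ consists of all $q\leq p$ in $\PP$ such that
\begin{enumerate}[(i)]
\item $q(\xi)=0$ or $q(\xi)\geq\eta$ whenever $\eta\leq\xi<|q|$, and
\item if $n<N$, then $q^{-1}\{\eta\}$ is bounded in each $\delta\in S_n$ with $\delta\leq|q|$.
\end{enumerate}
\end{definition}

Below, $\F$ denotes one of the orders $\PP(p,n)$, or else $\PP$ itself. In the second case we set $p=\emptyset$, $\eta=0$ and $n=N$.

Membership of $q$ in $\F$ can be checked in $\K_{|q|'}$, so it is uniformly $\Delta_1$. For a limit node $\beta>\eta$, the set $\F_\beta$ consists of the members of $\F$ of length less than $\beta$. Take the elements of $\K_\beta$ as terms. Let $q$ verify $\psi$ if $\M^q_\gamma\models\psi$ for some node $\gamma\leq|q|$ such that $\K_\gamma$ contains the parameters of $\psi$.

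We prove the following by induction on $\beta<\theta$.

\medskip
\noindent $E(\beta)$: \emph{Each $s\in\PP$ with $0<|s|\leq\beta$ has an extension in $\PP$ of length $\beta$ whose new values are all $0$ or at least $|s|$.}
\medskip

If $s\in\F$ and $|s|>\eta$, then an extension as in $E(\beta)$ again lies in $\F$, because it does not use the label $\eta$ again. Appending to $s\in\F$ a single value $v$, with $v=0$ or $\eta\leq v\leq|s|$, also gives a member of $\F$.

Suppose that $\beta>\eta$ is a limit node and that $E(\gamma)$ holds for all $\gamma<\beta$. Then the conditions in $\F_\beta$ can be extended to arbitrary lengths below $\beta$. So $\F$ is a uniform forcing up to $\beta$, and we may identify a generic filter at $\beta$ with its union $q\colon\beta\to\beta$. The resulting structure is $\M^q_\beta$. The next two claims are made under these assumptions on $\beta$.

\begin{claim}\label{generic}
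Each $s\in\F_\beta$ extends to some $q$ which is $\F$-generic at $\beta$ and satisfies {\rm (P1)} and {\rm (P2)}.
\end{claim}

\begin{proof}
Use $g_\beta$ and the satisfaction relation of $\K_\beta$ to list the definable open dense subsets of $\F_\beta$ as $D_0,D_1,\dots$. By inserting copies of $\F_\beta$, arrange that $D_i$ is given by a $\Sigma_{i+1}$ definition. All choices below are the least ones in the canonical well order of $\K_\beta$. The whole construction is then definable from $g_\beta$ and the satisfaction relation. Hence $q\in\K_{\beta+\omega}$, which gives (P1).

If some cofinal map from $\omega$ to $\beta$ is definable over $\K_\beta$, then (P2) is automatic at $\beta$, and we simply meet the $D_i$ in turn.

Suppose there is no such map. Every element of $\K_\beta$ is countable in $\K_\beta$, so every definable function from such an element into $\beta$ is bounded. The usual closure argument now shows that, for each $i$, the set
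\[T_i=\{\sigma<\beta\mid\sigma\text{ is a limit node and }\K_\sigma\prec_{i+1}\K_\beta\}\]
is unbounded in $\beta$.

We may assume that $\zeta=|s|>\eta$. Let $q_0=s^\frown0$. Given $q_i$, choose $\sigma_i\in T_i$ above $|q_i|$ and $g_\beta(i)$ such that $\K_{\sigma_i}$ contains the parameters of $D_i$. Extend $q_i$ to length $\sigma_i$ by $E(\sigma_i)$; this does not use the label $\zeta$. Append the value $\zeta$, and let $q_{i+1}$ be the least extension of the result which lies in $D_i$. Put $q=\bigcup_iq_i$.

If $\sigma\in T_i$ and $\sigma>\sigma_i$, then $q_{i+1}\in\K_\sigma$ by elementarity, so $|q_{i+1}|<\sigma$. Since $T_{i+1}\subseteq T_i$, it follows that $\sigma_{i+1}$ is the least $\sigma\in T_{i+1}$ above $\sigma_i$ with $q(\sigma)=\zeta$. So the sequence $(\sigma_i\mid i<\omega)$, which is cofinal in $\beta$, is definable from $\sigma_0$, $\zeta$, $q$ and the satisfaction relation of $\K_\beta$. This gives (P2).
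\end{proof}

\begin{claim}\label{reflect}
If $q$ is $\F$-generic at $\beta$, then $\rk(\M^q_\beta)\geq\min(r(\beta),n)$.
\end{claim}

\begin{proof}
We fix $\F$ and use induction on $\beta$. Let $j$ be finite with $1\leq j\leq\min(r(\beta),n)$, and let $\sigma$ be a $\Pi_{k(j)}$ sentence true in $\M^q_\beta$. Choose an initial segment $q_0\in\F$ of $q$ which forces $\sigma$ and is so long that $\K_{|q_0|}$ contains the parameters of $\sigma$. Put
\[D=\{s\in\F_\beta\mid \M^s_\delta\models\sigma\text{ for some }\delta\in S_{j-1}\text{ with }|q_0|<\delta\leq|s|\}.\]
By genericity it suffices to show that $D$ is dense below $q_0$. Suppose that $q_1\leq q_0$ has no extension in $D$.

The statement $q_1\Vdash\sigma$ is $\Pi_{k(j)}$ and holds in $\K_\beta$. By \eqref{krank} it holds in some $\K_\delta$ with $\delta\in S_{j-1}\cap\beta$ and $p,q_1\in\K_\delta$. Take the least such $\delta$. If $r(\delta)\geq j$, then by \eqref{krank} the statement would reflect further. So
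\[r(\delta)=j-1.\]

By Claim \ref{generic}, there is an $s\supseteq q_1$ which is $\F$-generic at $\delta$ and satisfies (P1) and (P2). Then $\M^s_\delta\models\sigma$. By the induction hypothesis, $\rk(\M^s_\delta)\geq j-1$.

On the other hand, $\sigma$ does not hold in any $\M^s_{\bar\delta}$ with $\bar\delta\in S_{j-1}$ and $|q_1|<\bar\delta<\delta$, since $s\res\bar\delta$ would then be an extension of $q_1$ in $D$. So $\sigma$, with $|q_1|$ as an extra parameter, does not reflect on $S_{j-1}$. Hence $\rk(\M^s_\delta)=j-1=r(\delta)$.

Thus $s$ satisfies (P3) at $\delta$, and $s\in\PP$. Clause (i) holds for $s$ because it holds for its initial segments. Clause (ii) asks nothing at $\delta$, because $r(\delta)<n$. So $s\in\F_\beta$. But now $s$ is an extension of $q_1$ in $D$, a contradiction.
\end{proof}

\begin{claim}\label{extend}
$E(\beta)$ holds for all $\beta<\theta$.
\end{claim}

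\begin{proof}
Assume $E(\gamma)$ for all $\gamma<\beta$, and let $p\in\PP$ with $0<\eta=|p|<\beta$.

Suppose first that $\beta$ is not a limit node. If there are limit nodes between $\eta$ and $\beta$, extend $p$ to the largest of them. Then fill up with zeros.

Now let $\beta$ be a limit node, and put $n=r(\beta)$. By Claim \ref{generic} there is a $q$ which is $\PP(p,n)$-generic at $\beta$ and satisfies (P1) and (P2). Its new values are as required, by (i). By Claim \ref{reflect}, $\rk(\M^q_\beta)\geq n$. If $n=N$, this is an equality.

Let $n<N$. By genericity, $q^{-1}\{\eta\}$ is unbounded in $\beta$. This is a $\Pi_2$ statement about $\M^q_\beta$, and by (ii) it fails at every $\delta\in S_n\cap\beta$. So again $\rk(\M^q_\beta)=n$. In both cases $q\in\PP$.
\end{proof}

Let $b\colon\theta\to\theta$ be $\PP$-generic at $\theta$, and put $\M_\alpha=\M^b_\alpha$. By (P3),
\begin{equation}\label{mrank}
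\rk(\M_\alpha)=r(\alpha)\quad\text{for all limit nodes }\alpha<\theta.
\end{equation}

\begin{claim}\label{zfc}
For each $m$ there are unboundedly many limit nodes $\delta$ with $\M_\delta\prec_m\M_\theta$.
\end{claim}

\begin{proof}
Given $s\in\PP$, choose $\delta>|s|$ with $r(\delta)=N$ and $\K_\delta\prec_m\K_\theta$. By Claims \ref{generic} and \ref{reflect}, $s$ extends to some $q$ which is $\PP$-generic at $\delta$, satisfies (P1) and (P2), and has $\rk(\M^q_\delta)=N$. So $q\in\PP$. The conditions $q$ of this kind, with $\delta$ above any given bound, form a definable dense class. Hence $b\res\delta$ is generic at $\delta$ for unboundedly many such $\delta$. Apply Lemma \ref{uniform}(2).
\end{proof}

\subsection{Coding by a real}

Let $\gamma$ be a node with $0<\gamma<\theta$. Some cofinal map from $\omega$ to $\gamma$ is definable over $\M_\gamma$ expanded by the satisfaction relation of $\K_\gamma$. For limit nodes this is (P2), and for successor nodes it is given by iterated exponentiation. Combining this map with $g$, we get a definable map from $\omega$ onto $\M_\gamma$. Take the one with the least definition, and let $t_\gamma\subseteq\omega$ code the pullback of $\M_\gamma$ along it. Thus $t_\gamma$ and $\M_\gamma$ can be computed from each other, and $t_\gamma\in\K_{\gamma'}$.

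Put $\A_\gamma=L_{\gamma^2}[t_\gamma]$. It contains $\M_\gamma$, and it is countable in $L_{\gamma^2+\omega}[t_\gamma]$. Let $(c_{\gamma,i}\mid i<\omega)$ be the $L[t_\gamma]$-least sequence of elements of $2^\omega$ which is generic over $\A_\gamma$ for the finite support product of Cohen forcing. This sequence and $\A_\gamma$ belong to $\K_{\gamma'}$. For the node $0$, fix a recursive sequence $(c_{0,i}\mid i<\omega)$ of distinct reals, none of them eventually zero. Then all the $c_{\gamma,i}$ are distinct, and none is eventually zero.

\begin{definition}
For a node $\gamma$ with $0<\gamma\leq\theta$, let $W_\gamma$ consist of the eventually zero reals and the $c_{\delta,i}$ such that $\delta<\gamma$ is a node and $i\in t_{\delta'}$. Let $\C_\gamma$ be the set of pairs $(s,F)$ with $s\subseteq2^{<\omega}$ and $F\subseteq W_\gamma$ finite. Put $(s^*,F^*)\leq(s,F)$ if $s\subseteq s^*$, $F\subseteq F^*$, and no element of $s^*\setminus s$ is an initial segment of a member of $F$.
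\end{definition}

For $\gamma<\theta$ we have $\C_\gamma\in\A_\gamma$. For limit nodes $\beta$, the order $\C_\beta=\C_\theta\cap\M_\beta$ is uniformly $\Delta_1$ over $\M_\beta$.

\begin{claim}\label{predense}
If $0<\gamma<\theta$ is a node and $D\in\A_\gamma$ is dense in $\C_\gamma$, then $D$ is predense in $\C_\theta$.
\end{claim}

\begin{proof}
Let $(s,F)\in\C_\theta$. Put $F_0=F\cap W_\gamma$, and write $F\setminus F_0=\{d_1,\dots,d_l\}$. Each $d_j$ is of the form $c_{\delta,i}$ with $\delta\geq\gamma$. For nodes $\delta_1<\delta_2$, both $\A_{\delta_1}$ and the reals $c_{\delta_1,i}$ belong to $\A_{\delta_2}$. So by the product lemma, $(d_1,\dots,d_l)$ is Cohen generic over $\A_\gamma$.

Consider the tuples $(u_1,\dots,u_l)$ of finite strings for which there is an $(s^*,F^*)\leq(s,F_0)$ in $D$ with the following property: each element of $s^*\setminus s$ is shorter than every $u_j$ and is not an initial segment of any $u_j$. The set of these tuples belongs to $\A_\gamma$. It is dense. Indeed, given any tuple, add the reals $u_j{}^\frown0^\omega$ to $F_0$, extend the resulting condition into $D$, and lengthen the $u_j$ by enough zeros.

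So there is such a tuple with $u_j\subseteq d_j$ for all $j$. If $(s^*,F^*)$ is a witness for it, then $(s^*,F^*\cup F)$ extends both $(s,F)$ and $(s^*,F^*)$.
\end{proof}

Let $G$ be $\C_\theta$-generic over $\M_\theta$, and let $x=\bigcup\{s\mid(s,F)\in G\}$, regarded as a real. By Claim \ref{predense}, $G\cap\C_\gamma$ is generic over $\A_\gamma$ for every node $\gamma$ with $0<\gamma<\theta$. In particular, $G\cap\C_\beta$ is generic at $\beta$ for every limit node $\beta$.

This forcing is uniform, with the ramified terms for $L_\beta[\dot x]$. To see this, note that the $\C_\gamma$-forcing relation for $\Delta_0$ sentences with terms of level below $\gamma$ is defined by a recursion of length $\gamma$. So it belongs to $\A_\gamma$, as do the dense sets needed for its truth lemma. Let a condition verify $\psi$ if, for some node $\gamma$ above the levels of the terms of $\psi$, it extends a member of $\C_\gamma$ which forces $\psi$ in this sense. Requirement (b) then follows from Claim \ref{predense}.

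By Lemma \ref{uniform}, Claim \ref{zfc} and \eqref{mrank}, we have $L_\theta[x]\models ZFC^-$ and
\begin{equation}\label{xrank}
\rk(L_\alpha[x])\geq r(\alpha)\quad\text{for all limit nodes }\alpha<\theta.
\end{equation}

By genericity, $i\in t_{\gamma'}$ if and only if $x$ contains only finitely many initial segments of $c_{\gamma,i}$. So any admissible $L_\alpha[x]$, $\alpha\leq\theta$, recovers $(\M_\gamma\mid\gamma<\alpha\text{ a node})$ by the following $\Sigma_1$ recursion. From $\M_\gamma$ compute $t_\gamma$ and the $c_{\gamma,i}$. Read off $t_{\gamma'}$ from $x$, and collapse it to get $\M_{\gamma'}$. At limits take unions. In particular, all $t_\gamma$ belong to $L_\theta[x]$, so $L_\theta[x]\models Z_2$. Moreover, Lemma \ref{down} applies to the hierarchy $(\M_\alpha)$.

We finally show by induction on finite $n\leq N$ that $R^x_n\cap\theta=S_n$. For $n=0$ this holds by definition. Assume it for $n-1$. If $\alpha\in S_n$, then $L_\alpha[x]$ is $\Pi_{k(n)}$-reflecting on $S_{n-1}$ by \eqref{xrank}, so $\alpha\in R^x_n$. Conversely, if $\alpha\in R^x_n\cap\theta$, then $\M_\alpha$ is $\Pi_{k(n)}$-reflecting on $S_{n-1}$ by Lemma \ref{down}. So $r(\alpha)\geq n$ by \eqref{mrank}.

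Hence the $N$-spectrum of $x$ agrees with $r$ below $\theta$, and Theorem \ref{main} is proved. \qed

\medskip

We obtain the extension of Theorem \ref{jensen} to the whole reflection hierarchy.

\begin{corollary}\label{countable}
Let $\theta_0$ be countable and $r\colon\theta_0\to N+1$. Then $r$ is an initial segment of the $N$-spectrum of a real if and only if $r$ is coherent.
\end{corollary}

\begin{proof}
Necessity follows from Lemma \ref{down}, as in \S\ref{necessary}. For the converse, let $z$ be a real coding $\theta_0$ and $r$. Then all $z$-admissible ordinals lie above $\theta_0$. Choose a countable $\theta>\theta_0$ with $L_\theta[z]\models ZFC^-$, and extend $r$ to $\theta$ by the $N$-spectrum of $z$. The argument of \S\ref{necessary}, applied to $z$, shows that the extended function is coherent and satisfies \eqref{stat}. Now apply Theorem \ref{main}.
\end{proof}

\section{The strength of the exact principles over higher order arithmetic}

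\subsection{The strength of $Z_2+\EHP_N$}

Work in $ZFC$, and let $r_N(\alpha)$ be the supremum of the finite $n$, $1\leq n\leq N$, with $\alpha\in C_n$.

\begin{lemma}\label{cardinals}
The function $r_N$ is coherent.
\end{lemma}

\begin{proof}
Let $n$ be finite with $1\leq n\leq r_N(\alpha)$. Then $\alpha$ is regular and uncountable, so the $\delta$ with $L_\delta[r_N]\prec L_\alpha[r_N]$ form a club in $\alpha$. It remains to see that $S_{n-1}$ is stationary in $\alpha$. For $n=1$ it is a club. For $n=2$ this is the definition of a Mahlo cardinal. For $n\geq3$ it holds because a weakly compact cardinal is a stationary limit of Mahlo cardinals, and a $\Pi^1_{m+1}$-indescribable cardinal is a stationary limit of $\Pi^1_m$-indescribable cardinals.
\end{proof}

\begin{theorem}\label{identity}
Let $M$ be a countable transitive model of $ZFC$. There is a real $x$ such that $R^x_n\cap M=C_n^M$ for all $n\geq1$.
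\end{theorem}

\begin{proof}
Coherence of $r_\omega^M$ is absolute between $M$ and $V$. Apply Lemma \ref{cardinals} in $M$, and then Corollary \ref{countable}.
\end{proof}

For this $x$, the recursively $x$-inaccessible ordinals in $M$ are also exactly the weakly inaccessible cardinals of $M$.

\begin{theorem}\label{equi}
Let $1\leq N\leq\omega$. The following theories are equiconsistent.
\begin{enumerate}[(1)]
\item $Z_2+\EHP_N$.
\item $ZFC\,+$ the class of cardinals which lie in $C_n$ for all finite $n$ with $1\leq n\leq N$ is stationary.
\end{enumerate}
In particular, $Z_2+\EHP_1$ is equiconsistent with $ZFC+Ord$ is Mahlo.
\end{theorem}

\begin{proof}
Assume (1), with witness $x$. Then $L\models ZFC^-$ and $L$ has a proper class of cardinals, so $L\models ZFC$. As in \S\ref{necessary}, every $\delta$ with $L_\delta[x]\prec_1L[x]$ lies in all the $R^x_n$. These $\delta$ form a club, which meets every $L$-definable club. So (2) holds in $L$.

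Assume (2). The properties $C_n$ pass down to $L$, so we may assume $V=L$. By Lemma \ref{cardinals} and (2), the class $r_N$ satisfies clause (2) of Theorem \ref{main} with $\theta=Ord$. The three forcings in the proof of that theorem, and their forcing relations, are definable over the respective ground models, and the arguments about them take place there. So, as usual, the construction applies to any countable model of (2) and $V=L$. It produces a model of $Z_2+\EHP_N$.
\end{proof}

Theorem \ref{spectrum} also contains the $Z_2$ constructions of \cite[Theorems 3.1 and 4.2]{CS}, now with the spectrum determined exactly. For the second of these, let $X$ be any $L$-definable stationary class of $L$-inaccessibles. For the first, let $X$ be the class of uncountable $L$-cardinals $\alpha$ such that $(L_\alpha,Card^L\cap\alpha)$ is admissible. This class is stationary. Each of its members $\alpha$ is $X$-admissible, since $X\cap\alpha$ is $\Delta_1$ over $(L_\alpha,Card^L\cap\alpha)$.

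\subsection{A theorem of $Z_3$ which $Z_2$ does not prove}

By Theorem \ref{main}, coherence and stationarity are the only constraints on a spectrum over $Z_2$. Once $\omega_1$ exists there is another one, which is well known.

\begin{lemma}\label{cof}
$(Z_3)$\quad For every real $x$, the least $x$-admissible ordinal above $\omega_1$ has cofinality $\omega_1$.
\end{lemma}

\begin{proof}
Let $\kappa=\omega_1$, let $\alpha$ be the ordinal in question, and let $h$ be the $\Sigma_1$ Skolem function of $L_\alpha[x]$ with parameter $\kappa$. By the minimality of $\alpha$, $\kappa$ is the largest cardinal of $L_\alpha[x]$. So $h[\omega\times\kappa]$ is transitive, and it is a $\Sigma_1$-elementary level above $\kappa$. A proper such level would be admissible. Hence $h[\omega\times\kappa]=L_\alpha[x]$.

For $\xi<\kappa$, the domain of $h\res(\omega\times\xi)$ belongs to $L_\kappa[x]$ by condensation. By $\Sigma_1$ Collection, $h[\omega\times\xi]$ is bounded in $L_\alpha[x]$. So $\alpha$ is the supremum of a nondecreasing $\kappa$-sequence of smaller ordinals.
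\end{proof}

\begin{theorem}
The following $\Pi^1_3$ sentence is provable in $Z_3$ but not in $Z_2$: there is no real $x$ such that for all countable $\alpha$, $\alpha$ is $x$-admissible if and only if $L_\alpha\models ZFC^-$.
\end{theorem}

\begin{proof}
Work in $Z_3$, and suppose that $x$ is such a real. By taking countable hulls, we see that the equivalence holds for all ordinals. So the least $x$-admissible $\beta>\omega_1$ is also the least $\beta>\omega_1$ with $L_\beta\models ZFC^-$. By condensation and minimality, every element of $L_\beta$ is definable there from ordinals $\leq\omega_1$. For each $m$, the elements which are $\Sigma_m$-definable from such ordinals are bounded in $L_\beta$, by Collection. So $\beta$ has cofinality $\omega$, contradicting Lemma \ref{cof}.

For the unprovability, choose a countable $\theta$ with $L_\theta\prec L_{\omega_1^L}$, and let $X=\{\alpha<\theta\mid L_\alpha\models ZFC^-\}$. For $\alpha\in X\cup\{\theta\}$, the set $X\cap\alpha$ is $\Delta_1$ over $L_\alpha$. So $L_\theta[X]\models ZFC^-$, and each $\alpha\in X$ is $X$-admissible. The elementary levels of $L_{\omega_1^L}$ form a club of $ZFC^-$ models, so by elementarity $X$ meets every club definable over $L_\theta$. Theorem \ref{spectrum} now gives a transitive model of $Z_2$ in which the sentence fails.
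\end{proof}

\subsection{$Z_4$ refutes the exact principles}

\begin{theorem}
$(Z_4)$\quad $\EHP_1$ fails, and hence so does every $\EHP_N$.
\end{theorem}

\begin{proof}
Let $x$ witness $\EHP_1$. By taking countable hulls, we see that all $x$-admissible ordinals are $L$-cardinals. So $0^\sharp$ exists, by Theorem \ref{cs}. Let $\kappa=\omega_1$ and $\lambda=(\kappa^+)^L$. Because $0^\sharp$ exists, $\lambda$ has cofinality $\omega$. The least $x$-admissible ordinal above $\kappa$ is at least $\lambda$, and by Lemma \ref{cof} it is not $\lambda$. So $\lambda$ is not $x$-admissible.

Take an $x$-admissible $\beta>\lambda$ and an elementary embedding $\pi\colon L_{\bar\beta}[x]\to L_\beta[x]$ with $\bar\beta$ countable and $\pi(\bar\lambda)=\lambda$. Then $\bar\beta$ is $x$-admissible and hence an $L$-cardinal. So $\bar\lambda$ is a successor cardinal of $L$. But $\bar\lambda$ is countable and not $x$-admissible, contradicting the choice of $x$.
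\end{proof}

We do not know whether $Z_3+\EHP_1$ is consistent. A positive answer would require a version of Theorem \ref{main} in which $\omega_1$ is preserved.

\end{document}
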